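\documentclass[a4paper,11pt]{amsart}

\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\defi}[1]{{\bf #1}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Almost synchronous correlations without Tomita-Takesaki theory}
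\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the theorem of Marrakchi--de la Salle and Lin on almost synchronous commuting strategies. The required trace is obtained from finite matrices over the algebra of one player, by means of Sakai's linear Radon-Nikodym lemma.
\end{abstract}
\maketitle

Strategies that come from a trace are much easier to analyze than general strategies for non-local games. Theorems that reduce the general case to the tracial one have therefore become a basic tool, for instance in the proof of $\mathrm{MIP}^{\mathrm{co}}=\mathrm{coRE}$ \cite{LinMIPco}. We first fix the terminology, which is that of \cite{MdlS}.

A \defi{synchronous game} $\cG=(X,\nu,A,D)$ consists of finite sets $X$ and $A$, a symmetric probability measure $\nu$ on $X\times X$, and a symmetric function $D\colon X\times X\times A\times A\to\{0,1\}$ with $D(x,x,a,b)=1_{a=b}$. We write $\mu$ for the marginal of $\nu$, and call $\cG$ \defi{$\alpha$-synchronous} when $\nu(x,x)\geq\alpha\mu(x)$ for all $x$.

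A \defi{POVM} is a finite family of positive operators with sum $1$, and a \defi{PVM} is a POVM made of projections. Take a unit vector $\xi$ in a Hilbert space $\cH$, and PVMs $(p^x_a)_{a\in A}$ and $(\tilde p^y_b)_{b\in A}$ on $\cH$ such that every $p^x_a$ commutes with every $\tilde p^y_b$. The probability measures $\cP_{x,y}(a,b)=\langle p^x_a\tilde p^y_b\xi,\xi\rangle$ on $A\times A$ form a \defi{commuting strategy}, whose \defi{value} is
\[ \val(\cG,\cP)=\int\sum_{a,b}D(x,y,a,b)\cP_{x,y}(a,b)\,d\nu(x,y).\]
The strategy is \defi{synchronous} when each $\cP_{x,x}$ is carried by the diagonal of $A\times A$.

\begin{theorem}\label{thm:main}
Let $\varepsilon,\alpha\in(0,1)$. If an $\alpha$-synchronous game has a commuting strategy of value at least $1-\varepsilon$, then it has a synchronous strategy $\cQ$ with
\[ \val(\cG,\cQ)\geq 1-361(\varepsilon/\alpha)^{\frac12},\qquad\text{and in particular}\qquad \val(\cG,\cQ)\geq 1-19(\varepsilon/\alpha)^{\frac14}.\]
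\end{theorem}

With the bound $1-c(\varepsilon/\alpha)^{\frac14}$, this is the main theorem of Marrakchi and de la Salle \cite{MdlS}. The finite-dimensional case is due to Vidick \cite{Vidick}, and Lin \cite{Lin} independently extended it to commuting strategies. Both infinite-dimensional proofs rest on Tomita-Takesaki theory. The one in \cite{MdlS} uses the continuous core, Haagerup's $L_p$ spaces and a type III version of a lemma of Connes \cite{Connes}; so does its recent adaptation to projection games \cite{Culf}. The one in \cite{Lin} uses Haagerup's reduction theorem and then Vidick's argument. Marrakchi and de la Salle remark that they know of no elementary proof.

We give one here. As in \cite{MdlS}, the synchronous strategy is produced in tracial form (by \cite[Theorem 5.5]{PSSTW}, all of them have this form). By a \defi{tracial von Neumann algebra} $(\cN,\tau)$ we mean a von Neumann algebra with a faithful normal tracial state.

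\begin{theorem}\label{thm:mainvN}
The strategy in Theorem~\ref{thm:main} can be taken of the form $\cQ_{x,y}(a,b)=\tau(r^x_ar^y_b)$, where the $(r^x_a)_{a\in A}$ are PVMs in a tracial von Neumann algebra $(\cN,\tau)$.
\end{theorem}

The difficulty is to find a trace at all, since the algebra $\cM$ generated by the $p^x_a$ may have none. We equip $M_n(\cM)$ with the state proportional to $Y\mapsto\sum_kk\langle Y_{kk}\xi,\xi\rangle$, and write down positive unital maps $\cM'\to M_n(\cM)$ whose values commute with this state up to $O(n^{-\frac12})$. A trace appears in the limit. The ingredients are the theorems of Hahn-Banach, Weierstrass and Parseval, the spectral theorem for bounded operators, and textbook facts on von Neumann algebras and $\mathrm{II}_1$ factors. No modular group, core, non-commutative $L_p$ space, unbounded operator or form of Connes' lemma is needed. The passage from POVMs to PVMs, which is quoted in \cite{MdlS}, is also proved here.

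The exponent $\frac12$ is a by-product of comparing square roots of probabilities. On the other hand, we do not recover the additional information in \cite[Section 3]{MdlS} that $\cN$ can be chosen as a corner of the core of $\cM$.

\section{Sakai's lemma}

Let $\cM\subset B(\cH)$ be a von Neumann algebra, $\xi\in\cH$ a unit vector, and $\varphi=\langle\cdot\,\xi,\xi\rangle$ the associated state on $\cM$. Inner products are linear in the first variable. This section is devoted to the following result.

\begin{proposition}\label{prop:T}
There are a tracial von Neumann algebra $(\cN,\tau)$ and a positive unital linear map $T\colon\cM'\to\cN$ such that $\tau(T(z))=\langle z\xi,\xi\rangle$ for all $z\in\cM'$, and
\begin{equation}\label{eq:T}
\tau(T(z)^2)\geq\|z\xi\|^2-7\|z\xi\|\,\|z\xi-x\xi\|
\end{equation}
for all self-adjoint $z\in\cM'$ and $x\in\cM$.
\end{proposition}

It is enough to treat the case of a faithful $\varphi$. Indeed, let $e\in\cM$ be the projection onto $\overline{\cM'\xi}$. Then $\varphi$ is faithful on $e\cM e\subset B(e\cH)$, restriction to $e\cH$ is a unital $*$-homomorphism from $\cM'$ to $(e\cM e)'$, and $z\xi-exe\xi=e(z\xi-x\xi)$. So the proposition for $e\cM e$ implies it for $\cM$. We assume that $\varphi$ is faithful until the proposition is proved.

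Let $\cK\supset\cM$ be the completion of $\cM$ for the inner product $(\cdot|\cdot)$, and let $R$ be the self-adjoint contraction on $\cK$, that are defined by
\[ (x|y)=\tfrac12\varphi(y^*x+xy^*),\qquad (Rx|y)=\tfrac12\varphi(y^*x-xy^*)\qquad(x,y\in\cM).\]
The vector $1\in\cM$ lies in the kernel of $R$, and
\begin{equation}\label{eq:R}
\varphi(y^*x)=((1+R)x|y),\qquad\varphi(xy^*)=((1-R)x|y).
\end{equation}
Since $\|y\xi\|\leq\sqrt2\|y\|_\cK$, every $z\in\cM'$ determines a vector $v_z\in\cK$ by
\[ (v_z|y)=\langle z\xi,y\xi\rangle\qquad(y\in\cM).\]
The map $z\mapsto v_z$ is linear, and $v_1=1$.

Representing two forms by one bounded operator is a device of Pusz and Woronowicz \cite{PW}. Experts will recognize in $R$ a copy of $(1-\Delta)(1+\Delta)^{-1}$, with $\Delta$ the modular operator. Such an operator, together with Lemma~\ref{lem:Sakai} below, is also the starting point of the proof of Tomita's theorem by Rieffel and Van Daele \cite{RvD}. We will use nothing about $R$ beyond its definition.

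For $k\geq1$ and $u\geq0$ put $f_k(u)=e^{2i\pi ku}\chi_{[0,1]}(u)$. For $t\in[-1,1]$ define
\begin{equation}\label{eq:c}
c_{jk}(t)=\int_0^\infty\overline{f_j((1-t)u)}\,f_k((1+t)u)\,du=\int_0^{\frac1{1+|t|}}e^{2i\pi(k(1+t)-j(1-t))u}\,du.
\end{equation}
The objects announced in the introduction are
\[ T_n(z)=\big(c_{jk}(R)v_z\big)_{1\leq j,k\leq n}\quad(z\in\cM'),\qquad \Phi_n(Y)=\sum_{k=1}^nk\,\varphi(Y_{kk})\quad(Y\in M_n(\cM)).\]
We write $Z_n=\Phi_n(1)=n(n+1)/2$. For the moment, the entries of $T_n(z)$ are only known to lie in $\cK$. The following example explains the definition and is not used later.

\begin{example}
Let $\cM=M_d(\C)$, and let $\rho$ and $\sigma$ be the density matrices of $\varphi$ and $\langle\cdot\,z\xi,\xi\rangle$. Computing in an eigenbasis of $\rho$ gives
\[ T_n(z)_{jk}=\int_0^\infty f_j(u\rho)^*\,\sigma\,f_k(u\rho)\,du.\]
This matrix is visibly positive if $z\geq0$, and it is the identity if $z=1$. The formula involves the spectral projections of $\rho$, as do the arguments of Connes and Vidick. The point of \eqref{eq:c} is that it makes sense when there is no density matrix.
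\end{example}

In general, positivity comes from Sakai's linear Radon-Nikodym lemma \cite[Proposition 1.24.4]{Sakai}. We include its classical proof.

\begin{lemma}[Sakai]\label{lem:Sakai}
Let $\Phi,\Psi$ be normal functionals on a von Neumann algebra $\cB$, with $0\leq\Psi\leq C\Phi$ for some $C>0$. There is a positive $W\in\cB$ such that $\Psi(Y)=\Phi(YW+WY)$ for all $Y\in\cB$.
\end{lemma}
\begin{proof}
The functionals $Y\mapsto\Phi(YW+WY)$ with $0\leq W\leq C/2$ form a convex set, which is compact for pointwise convergence. If it did not contain $\Psi$, Hahn-Banach would give a self-adjoint $Y$ with $\Psi(Y)>\Phi(YW+WY)$ for all these $W$. For $W=\frac C2\chi_{(0,\infty)}(Y)$ we would get $\Psi(Y)>C\Phi(Y_+)\geq\Psi(Y_+)\geq\Psi(Y)$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:positive}
$T_n$ is a positive unital linear map from $\cM'$ to $M_n(\cM)$.
\end{lemma}
\begin{proof}
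As $v_1=1\in\ker R$ and $c_{jk}(0)=1_{j=k}$, we have $T_n(1)=1$. By linearity, it remains to show that $T_n(z)$ is a positive element of $M_n(\cM)$ when $0\leq z\leq1$.

Let $g=(g_k)$ be a finite family of Borel functions on $[0,\infty)$, dominated by a multiple of $e^{-u}$. Define $c^g_{jk}$ by the first integral in \eqref{eq:c} with $g$ in place of $f$, and put $W^g(z)=(c^g_{jk}(R)v_z)_{j,k}$. Call $g$ \emph{good} if $W^g(z)$ is a positive matrix over $\cM$ whenever $0\leq z\leq1$. We have to prove that $(f_1,\dots,f_n)$ is good.

We start with the family $g_k(u)=e^{-ku}$, $1\leq k\leq m$, for which $c^g_{jk}(t)=(k(1+t)+j(1-t))^{-1}$. Let $0\leq z\leq1$ and $\Psi(Y)=\sum_{j,k}\langle Y_{jk}z\xi,\xi\rangle$ on $M_m(\cM)$. For $Y\geq0$ we have $0\leq\sum_{j,k}Y_{jk}\leq m\sum_kY_{kk}$, and therefore $0\leq\Psi\leq m\Phi_m$. Let $W\geq0$ be given by Lemma~\ref{lem:Sakai}. Taking for $Y$ the matrix with entry $y^*$ in position $(k,j)$ and $0$ elsewhere, we get from \eqref{eq:R}
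\[ (v_z|y)=k\varphi(y^*W_{jk})+j\varphi(W_{jk}y^*)=\big((k(1+R)+j(1-R))W_{jk}\,\big|\,y\big)\qquad(y\in\cM).\]
This says that $W^g(z)=W$, so $g$ is good. Any finite family of linear combinations of these exponentials is then good too, since it replaces $W$ by $B^*WB$ for a scalar matrix $B$.

Now $e^uf_k(u)$ is a bounded function of $e^{-u}\in[0,1]$ whose only discontinuity is a jump. By Weierstrass' theorem, it is a pointwise limit of uniformly bounded polynomials in $e^{-u}$. So there is a sequence of good families $g=(g_1,\dots,g_n)$, all dominated by the same multiple of $e^{-u}$, that converges pointwise to $(f_1,\dots,f_n)$. The integrands defining $c^g_{jk}(t)$ are dominated by a fixed multiple of $e^{-2u}$. Hence $c^g_{jk}\to c_{jk}$ pointwise and boundedly on $[-1,1]$, and $W^g(z)\to T_n(z)$ entrywise in $\cK$. Moreover $0\leq W^g(z)\leq W^g(1)$, and the scalar matrices $W^g(1)=(c^g_{jk}(0))_{j,k}$ remain bounded. So the $W^g(z)$ have a positive weak-$*$ cluster point in $M_n(\cM)$. It is equal to $T_n(z)$, because $(\cdot|y)$ is weak-$*$ continuous on $\cM$ for $y\in\cM$.
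\end{proof}

The other properties of $T_n$ reduce to two estimates on scalar functions.

\begin{lemma}\label{lem:scalar}
Put $h_n(t)=\frac{1+t}{Z_n}\sum_{j,k=1}^nk|c_{jk}(t)|^2$. For every $t\in[-1,1]$,
\begin{gather}
\big|(k(1+t)-j(1-t))\,c_{jk}(t)\big|\leq\frac1\pi,\label{eq:scalar1}\\
\liminf_nh_n(t)\geq\frac{1-|t|}{(1+|t|)^2}\geq1-3|t|.\label{eq:scalar2}
\end{gather}
\end{lemma}
\begin{proof}
Evaluating the last integral in \eqref{eq:c} gives \eqref{eq:scalar1}, and the second inequality in \eqref{eq:scalar2} follows by expanding. For the first one, we may assume that $\lambda=\frac{1-|t|}{1+|t|}$ is nonzero. Let $F(\theta)=|\int_0^1e^{2i\pi\theta u}du|^2$. Then $F(\theta)\leq(\pi\theta)^{-2}$, and $\sum_{l\in\Z}F(\theta-l)=1$ by Parseval. So, given $\kappa\in(0,1)$, there is $L$ such that $\sum_{|l-\theta|<L}F(\theta-l)\geq\kappa$ for all $\theta\in\R$. After a change of variable in \eqref{eq:c}, we obtain
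\begin{align*}
(1+|t|)^2\sum_{j=1}^nk|c_{jk}(t)|^2&=\sum_{j=1}^nkF(k\lambda-j)\geq\kappa k&&\text{if $t\leq0$ and $L\leq k\lambda\leq n-L$,}\\
(1+|t|)^2\sum_{k=1}^nk|c_{jk}(t)|^2&=\sum_{k=1}^nkF(j\lambda-k)\geq\kappa(j\lambda-L)&&\text{if $t\geq0$ and $L\leq j\lambda\leq n-L$.}
\end{align*}
Sum over the remaining index. The number of its values in $\{1,\dots,n\}$ that are excluded is bounded independently of $n$. So $(1+|t|)^2\liminf_nh_n(t)$ is at least $\kappa(1+t)$ if $t\leq0$, and at least $\kappa(1+t)\lambda$ if $t\geq0$. Both are equal to $\kappa(1-|t|)$, and we let $\kappa\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Let $\cB$ be the $C^*$-algebra of bounded sequences $(Y_n)$ with $Y_n\in M_n(\cM)$, and let $\omega$ be the state $\omega((Y_n))=\lim\Phi_n(Y_n)/Z_n$, the limit being taken along a free ultrafilter. By Lemma~\ref{lem:positive}, $T(z)=(T_n(z))_n$ defines a positive unital map $\cM'\to\cB$.

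For $Y\in M_n(\cM)$ we have $\sum_{j,k}\|Y_{jk}\|_\cK^2=\frac12\sum_k\varphi((Y^*Y+YY^*)_{kk})\leq n\|Y\|^2$, and so $\sum_{j,k}\|Y_{jk}\|_\cK\leq n^{\frac32}\|Y\|$. By \eqref{eq:R} and \eqref{eq:scalar1},
\[ \big|\Phi_n(Y^*T_n(z)-T_n(z)Y^*)\big|=\Big|\sum_{j,k}\big((k(1+R)-j(1-R))c_{jk}(R)v_z\,\big|\,Y_{jk}\big)\Big|\leq\frac{n^{\frac32}}{\pi}\|v_z\|_\cK\|Y\|.\]
Since $Z_n\geq n^2/2$, it follows that $\omega(YT(z))=\omega(T(z)Y)$ for all $Y\in\cB$. Therefore $\omega$ is a trace on the $C^*$-algebra generated by $T(\cM')$. We let $(\cN,\tau)$ be the tracial von Neumann algebra given by the GNS construction for this trace, and regard $T$ as a map into $\cN$. As $1\in\ker R$,
\[ \varphi(T_n(z)_{kk})=(c_{kk}(R)v_z|1)=c_{kk}(0)(v_z|1)=\langle z\xi,\xi\rangle,\]
so that $\tau(T(z))=\langle z\xi,\xi\rangle$.

Now let $z\in\cM'$ and $x\in\cM$ be self-adjoint, and write $v=v_z$, $\zeta=z\xi-x\xi$ and $d=\|\zeta\|$. By \eqref{eq:R}, $\Phi_n(T_n(z)^*T_n(z))=Z_n\,(h_n(R)v|v)$. So \eqref{eq:scalar2} and Fatou's lemma, applied to the spectral measure of $R$ at $v$, give
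\begin{equation}\label{eq:Fatou}
\tau(T(z)^2)\geq((1-3|R|)v|v)\geq\|v\|_\cK^2-3\|v\|_\cK\|Rv\|_\cK.
\end{equation}
For $y\in\cM$ we have $(v|y)=\langle z\xi,y\xi\rangle=\langle y^*\xi,z\xi\rangle$ and $\|y\xi\|+\|y^*\xi\|\leq2\|y\|_\cK$. In particular $\|v\|_\cK\leq\|z\xi\|$. By \eqref{eq:R} we also have
\[ (v-x-Rx|y)=\langle\zeta,y\xi\rangle,\qquad(v-x+Rx|y)=\langle y^*\xi,\zeta\rangle.\]
Adding and subtracting, we get $\|v-x\|_\cK\leq d$ and $\|Rx\|_\cK\leq d$, whence $\|Rv\|_\cK\leq2d$. Finally,
\[ \|v\|_\cK^2\geq2\Re(v|x)-\|x\|_\cK^2=2\Re\langle z\xi,x\xi\rangle-\|x\xi\|^2=\|z\xi\|^2-d^2.\]
Thus \eqref{eq:Fatou} yields $\tau(T(z)^2)\geq\|z\xi\|^2-d^2-6d\|z\xi\|$. This proves \eqref{eq:T} if $d\leq\|z\xi\|$, and \eqref{eq:T} is trivial otherwise.
\end{proof}

We will apply \eqref{eq:T} in the following form.

\begin{corollary}\label{cor:PVM}
Let $(p_a)\subset\cM$ and $(\tilde p_a)\subset\cM'$ be PVMs with $\sum_a\langle p_a\tilde p_a\xi,\xi\rangle=1-\delta$. Then $(T(\tilde p_a))$ is a POVM, and $\sum_a\tau(T(\tilde p_a)^2)\geq1-10\sqrt\delta$.
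\end{corollary}
\begin{proof}
We have $\sum_a\|\tilde p_a\xi\|^2=1$ and $\sum_a\|\tilde p_a\xi-p_a\xi\|^2=2\delta$. Sum \eqref{eq:T} over $a$, and use Cauchy-Schwarz and $7\sqrt2\leq10$.
\end{proof}

\section{Consequences for correlations}

The next statement involves neither a game nor a distribution on the questions. Its last assertion is the $\ell_1$ approximation obtained in \cite[Section 2]{MdlS}.

\begin{theorem}\label{thm:correlations}
Let $\cP$ be a commuting strategy, and put $\delta_x=1-\sum_a\cP_{x,x}(a,a)$. There are PVMs $(r^x_a)_{a\in A}$ in a tracial von Neumann algebra $(\cN,\tau)$ such that $\cQ_{x,y}(a,b)=\tau(r^x_ar^y_b)$ satisfies
\begin{equation}\label{eq:sqrt}
\cQ_{x,y}(S)^{\frac12}\leq\cP_{x,y}(S)^{\frac12}+11\delta_x^{\frac14}+7\delta_y^{\frac14}
\end{equation}
for all $x,y\in X$ and $S\subset A\times A$.

Consequently, if $\nu$ is a symmetric probability measure on $X\times X$ with marginal $\mu$, and $\int\delta_x\,d\mu(x)\leq\delta$, then
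\[ \int\sum_{a,b}|\cP_{x,y}(a,b)-\cQ_{x,y}(a,b)|\,d\nu(x,y)\leq72\delta^{\frac14}.\]
\end{theorem}

We have to turn the POVMs of Corollary~\ref{cor:PVM} into PVMs. The lemma below is a variant of a special case of de la Salle's orthogonalization theorem \cite{dlS}, which builds on \cite{KV,JNVWY}. The plan of its proof (choose projections of total trace $1$, then take a polar decomposition) comes from there. It is shorter here because we have a trace and are free to enlarge the algebra.

Recall that every tracial von Neumann algebra $\cN$ embeds, with its trace, in a $\mathrm{II}_1$ factor, for instance in $\cN^{\overline\otimes\mathbf F_2}\rtimes\mathbf F_2$ for the Bernoulli shift of the free group. In a $\mathrm{II}_1$ factor, a projection $p$ has subprojections of every trace in $[0,\tau(p)]$, projections of equal trace are equivalent, and every $w$ can be written $u|w|$ with $u$ unitary. We write $\|w\|_2=\tau(w^*w)^{\frac12}$.

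\begin{lemma}\label{lem:rounding}
Let $(m_a)$ be a POVM in a $\mathrm{II}_1$ factor, and $\eta=1-\sum_a\tau(m_a^2)$. This factor contains a PVM $(r_a)$ with $\sum_a\|r_a-\sqrt{m_a}\|_2^2\leq4\eta$.
\end{lemma}
\begin{proof}
For each $a$, choose $t_a\in[0,1]$ and a projection $q_a$ such that $\chi_{(t_a,1]}(m_a)\leq q_a\leq\chi_{[t_a,1]}(m_a)$ and $\tau(q_a)=\tau(m_a)$. Then $q_a$ commutes with $m_a$ and $(q_a-m_a)(m_a-t_a)\geq0$, so $\tau(q_am_a)\geq\tau(m_a^2)$. Since $\sum_a\tau(q_a)=1$, there are partial isometries $u_a$ such that $u_a^*u_a=q_a$ and the $r_a=u_au_a^*$ form a PVM. Put $w=\sum_au_a\sqrt{m_a}$. After multiplying all the $u_a$ on the left by one unitary, we may assume that $w\geq0$. Then $w^2=w^*w=\sum_aq_am_a\leq1$, and by Cauchy-Schwarz
\[ 1-\eta\leq\tau(w^2)\leq\tau(w)=\sum_a\tau(u_a\sqrt{m_a}\,r_a)\leq\Big(\sum_a\tau(r_am_a)\Big)^{\frac12}.\]
As $\sqrt{m_a}\geq m_a$, we conclude that $\sum_a\|r_a-\sqrt{m_a}\|_2^2=2-2\sum_a\tau(r_a\sqrt{m_a})\leq2-2(1-\eta)^2\leq4\eta$.
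\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlations}]
Apply Proposition~\ref{prop:T} to the von Neumann algebra $\cM$ generated by the $p^x_a$, and enlarge $\cN$ to a $\mathrm{II}_1$ factor. Put $m^x_a=T(\tilde p^x_a)$ and $\eta_x=1-\sum_a\tau((m^x_a)^2)$, so that $\eta_x\leq10\sqrt{\delta_x}$ by Corollary~\ref{cor:PVM}. Let $(r^x_a)_a$ be the PVM that Lemma~\ref{lem:rounding} associates with $(m^x_a)_a$.

Fix $x,y$ and $S$, and let $z_a\in\cM'$ be the projection $\sum_{b\,:\,(a,b)\in S}\tilde p^y_b$. We go from $\cP_{x,y}(S)$ to $\cQ_{x,y}(S)$ through the two numbers
\[ C_1=\sum_a\|z_a\tilde p^x_a\xi\|^2,\qquad C_2=\sum_a\tau(m^x_aT(z_a))=\sum_{(a,b)\in S}\Big\|\sqrt{m^x_a}\sqrt{m^y_b}\Big\|_2^2.\]
First, $\cP_{x,y}(S)=\sum_a\|z_ap^x_a\xi\|^2$, so the triangle inequality gives
\begin{equation}\label{eq:step1}
\sqrt{C_1}\leq\cP_{x,y}(S)^{\frac12}+\sqrt{2\delta_x}.
\end{equation}

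Next, two projections $z,p$ satisfy $\|z\zeta\|\leq\|zp\zeta\|+\|(1-p)\zeta\|$ for every vector $\zeta$, and hence
\[ z\leq(1+s)\,pzp+(1+s^{-1})(1-p)\qquad(s>0).\]
Take $z=z_a$ and $p=\tilde p^x_a$, and apply the positive functional $\tau(m^x_aT(\cdot))$. For the first term on the right, use $\tau(m^x_aT(pzp))\leq\tau(T(pzp))=\|zp\xi\|^2$. Summing over $a$, we get $C_2\leq(1+s)C_1+(1+s^{-1})\eta_x$. The infimum over $s$ gives
\begin{equation}\label{eq:step2}
\sqrt{C_2}\leq\sqrt{C_1}+\sqrt{\eta_x}.
\end{equation}

Last, $\cQ_{x,y}(S)=\sum_{(a,b)\in S}\|r^x_ar^y_b\|_2^2$, and
\[ r^x_ar^y_b-\sqrt{m^x_a}\sqrt{m^y_b}=\big(r^x_a-\sqrt{m^x_a}\big)r^y_b+\sqrt{m^x_a}\Big(r^y_b-\sqrt{m^y_b}\Big).\]
Since $\sum_br^y_b=\sum_am^x_a=1$, the squared $2$-norms of the two terms on the right, summed over all $(a,b)$, are at most $4\eta_x$ and $4\eta_y$ respectively. Therefore
\begin{equation}\label{eq:step3}
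\cQ_{x,y}(S)^{\frac12}\leq\sqrt{C_2}+2\sqrt{\eta_x}+2\sqrt{\eta_y}.
\end{equation}
Adding \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} proves \eqref{eq:sqrt}, because $\delta_x\leq1$, $\sqrt2+3\sqrt{10}\leq11$ and $2\sqrt{10}\leq7$.

For the last assertion, let $S$ be the set where $\cQ_{x,y}>\cP_{x,y}$. Then
\[ \sum_{a,b}|\cP_{x,y}(a,b)-\cQ_{x,y}(a,b)|=2\big(\cQ_{x,y}(S)-\cP_{x,y}(S)\big)\leq4\big(\cQ_{x,y}(S)^{\frac12}-\cP_{x,y}(S)^{\frac12}\big),\]
and we conclude by \eqref{eq:sqrt} and Jensen's inequality.
\end{proof}

\section{Consequences for games}

It remains to take for $S$ the set of losing answers.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:mainvN}]
Let $\cP$ be a commuting strategy of value at least $1-\varepsilon$, and let $\cQ$ be given by Theorem~\ref{thm:correlations}. It is a commuting strategy: let the $r^x_a$ act by left and by right multiplication on the GNS space of $\tau$, with the vector $1$. It is synchronous because $r^x_ar^x_b=0$ for $a\neq b$.

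Put $S_{x,y}=\{(a,b)\mid D(x,y,a,b)=0\}$, so that $\int\cP_{x,y}(S_{x,y})\,d\nu(x,y)\leq\varepsilon$. Since $\cP_{x,x}(S_{x,x})=\delta_x$ and $\nu(x,x)\geq\alpha\mu(x)$, we have $\int\delta_x\,d\mu(x)\leq\varepsilon/\alpha$. Apply \eqref{eq:sqrt} to $S_{x,y}$ and take norms in $L_2(\nu)$. Both marginals of $\nu$ are equal to $\mu$, so
\[ \big(1-\val(\cG,\cQ)\big)^{\frac12}\leq\sqrt\varepsilon+18\Big(\int\sqrt{\delta_x}\,d\mu(x)\Big)^{\frac12}\leq\sqrt\varepsilon+18(\varepsilon/\alpha)^{\frac14}\leq19(\varepsilon/\alpha)^{\frac14}.\]
Squaring gives the first bound of Theorem~\ref{thm:main}. The second follows because a number in $[0,1]$ is at most its square root.
\end{proof}

\end{document}
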